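\documentclass[a4paper,USenglish,cleveref,autoref,thm-restate]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\fam}{\mathcal{F}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\mku}{\textsc{Min $k$-Union}}

\title{Approximating Minimum $k$-Union Below Factor Two is W[1]-hard}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}

\begin{document}
\maketitle

\begin{abstract}
In the \textsc{Minimum $k$-Union} problem, we must pick $k$ sets from a given family so that their union is as small as possible. The problem generalizes \textsc{Clique}, so it is W[1]-hard with parameter $k$. We prove that it remains W[1]-hard to approximate within factor $2-\varepsilon$, for every $\varepsilon>0$. Earlier results excluding a parameterized approximation scheme needed Gap-ETH or an average-case hypothesis. Our theorem holds even if the size of the union is a second parameter. In that setting we show that the factor cannot be raised to $2$ without deriving the Parameterized Inapproximability Hypothesis from FPT$\ne$W[1]. The reduction is deterministic. Its gap comes from a fact in finite geometry: for large $q$, a set of $(2-\delta)q^d$ points over $\F_q$ contains hardly more lines than a single $d$-dimensional subspace.
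\end{abstract}

\section{Introduction}

The \textsc{Minimum $k$-Union} problem (\mku{} for short) asks for $k$ members of a set family whose union is smallest. It is the minimization counterpart of \textsc{Max $k$-Coverage}. Equivalently, it asks for $k$ vertices on one side of a bipartite graph with the fewest neighbors, which is the problem of measuring small-set vertex expansion. For sets of size two it becomes \textsc{Smallest $k$-Edge Subgraph}. Picking the $k$ smallest sets gives a $k$-approximation. For a family of $m$ sets, polynomial-time algorithms achieve ratios $\Oh(\sqrt m)$~\cite{CDKKR} and $\Oh(m^{1/4+\varepsilon})$~\cite{CDM}, and the latter is conjectured to be essentially optimal.

It is natural to ask whether one can do better in time $f(k)\cdot n^{\Oh(1)}$, where $n$ is the input size. Algorithms with such a running time are called \emph{fixed-parameter tractable} (FPT). An exact FPT algorithm is unlikely: a graph has a $k$-clique precisely when some $\binom k2$ of its edges have a union of size $k$, so the problem is W[1]-hard. But this argument only separates $k$ from $k+1$. It leaves room for an FPT $(1+\varepsilon)$-approximation for every fixed $\varepsilon>0$.

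\subparagraph{Hardness of FPT approximation.}
Strong lower bounds for \mku{} are known under strong hypotheses. Chalermsook et al.~\cite{CCK} showed that, under Gap-ETH, no FPT algorithm can tell graphs with a large clique from graphs without a much smaller biclique. By the K\H{o}v\'ari--S\'os--Tur\'an theorem, this excludes every constant factor for \mku. Manurangsi, Rubinstein, and Schramm~\cite{MRS} excluded factor $o(\sqrt k)$ under the Strongish Planted Clique Hypothesis. Both hypotheses come with a gap built in. A reduction that assumes only FPT$\ne$W[1] has to create its own gap, as has been done for \textsc{Dominating Set}~\cite{ChenLin,KLM19} and \textsc{Clique}~\cite{Lin21}; see the survey~\cite{survey}.

Consider the four ways of optimizing the union or the intersection of $k$ sets. Minimizing the intersection admits no FPT approximation, because testing whether it can be empty is \textsc{Set Cover}. Maximizing the intersection is W[1]-hard to approximate by a theorem of Lin~\cite{Lin18}, sharpened by Bukh, Karthik, and Narayanan~\cite{BKN}. For maximizing the union, Karthik, Lee, and Manurangsi~\cite{KLM24} proved that hardness of constant-factor approximation is equivalent to the \emph{Parameterized Inapproximability Hypothesis} (PIH)~\cite{LRSZ}. This hypothesis says that 2-CSP, parameterized by the number of variables, is hard to approximate within some constant factor. It follows from ETH~\cite{GLRSW}, and deriving it from FPT$\ne$W[1] is a central open problem of the area. For the fourth problem, minimizing the union, we know of no constant lower bound under FPT$\ne$W[1].

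The nearest results under this assumption concern list versions of 2-CSP~\cite{GRS,LCLLZ}, where one minimizes the number of values needed to serve all the constraints. They rely on the requirement that \emph{every} constraint be served. In \mku{} nothing prevents a solution from skipping one constraint and serving another one twice.

\subparagraph{Our contribution.}
We show that \mku{} has no FPT approximation scheme unless FPT$=$W[1]. In fact, we exclude every factor below two.

\begin{restatable}{theorem}{thmMain}\label{thm:main}
For every constant $\varepsilon>0$, the following task is W[1]-hard with parameter $k+s$. Given a set family $\fam$ and integers $k,s$, decide which of these holds:
\begin{enumerate}
\item some $k$ sets of $\fam$ have a union of size at most $s$, or
\item every $k$ sets of $\fam$ have a union of size greater than $(2-\varepsilon)s$.
\end{enumerate}
\end{restatable}

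Hardness with parameter $k+s$ implies hardness with parameter $k$. We do not prove W[1]-hardness for factor $2$ or higher. Our second result explains why the argument stops exactly there.

\begin{restatable}{theorem}{thmLimit}\label{thm:limit}
If PIH is false, then an algorithm running in time $f(k,s)\cdot n^{\Oh(1)}$ distinguishes families in which some $k$ sets have a union of size at most $s$ from families in which every $k$ sets have a union of size greater than $2s$.
\end{restatable}

Hence proving \Cref{thm:main} with $\varepsilon=0$ would show that FPT$\ne$W[1] implies PIH.

\subparagraph{Techniques.}
In a graph without a $k$-clique, any $k$ vertices fall at least one edge short of $\binom k2$. The basic reduction has no gap because this small deficit can be repaired at a small price. We will arrange that the price can only be paid in very large units.

Such units appear when we count affine lines over a large field $\F_q$. A $d$-dimensional subspace has $q^d$ points and some number $\Lambda$ of lines. Suppose that we want a point set containing $(1+\gamma)\Lambda$ lines, for a tiny $\gamma>0$. Two parallel copies of the subspace will do. We show that once $q$ is large enough in terms of $\gamma$, nothing noticeably smaller will.

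To connect lines with cliques, we assign a subspace $W_u$ to each vertex $u$, so that any $k$ of these subspaces fit into dimension $d$ but no $k+1$ of them do. For every edge $uv$ and every line $\ell$ we create a set containing $\ell+W_u$ and $\ell+W_v$. We then ask for $\binom k2\Lambda$ sets. A $k$-clique provides them inside a single $d$-dimensional subspace. Without a clique, a line that is used $\binom k2$ times must involve $k+1$ vertices, and the Loomis--Whitney inequality shows that such lines are rare. So a solution needs more than $(1+\gamma)\Lambda$ lines, with $\gamma$ of order $1/k^2$, and its size almost doubles.

Composing an instance with an object that separates $k$ from $k+1$ goes back to the threshold graphs of Lin~\cite{Lin18}. Our subspaces play that role, and the difficulty is to fit them into a space with polynomially many points. One-dimensional subspaces would need $n^{\Omega(k)}$ points. We get by with $f(k)\cdot n$ points by letting the dimension grow with $k$ and using the subspace designs of Guruswami and Kopparty~\cite{GK}.

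\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$. Set families are indexed, so a set may occur several times. The families built for \Cref{thm:main} have no repetitions.

\medskip
\noindent\fbox{\begin{minipage}{0.96\linewidth}
\mku \hfill \textbf{Parameter:} $k$\\
\textbf{Input:} A family $\fam$ of subsets of a finite universe, an integer $k$.\\
\textbf{Task:} Find $k$ members of $\fam$ whose union has minimum size.
\end{minipage}}

\subparagraph{Fixed parameter tractability.}
We use the standard notions from~\cite{book}. To prove W[1]-hardness we reduce from \textsc{Clique} in time $f(k)\cdot n^{\Oh(1)}$, where $f$ is computable and also bounds the new parameter.

A 2-CSP instance consists of variables with finite domains and of constraints on pairs of variables. Its parameter is the number of variables. By PIH we mean the following statement: for some $\eta>0$, no FPT algorithm distinguishes satisfiable instances from those in which every assignment violates at least an $\eta$-fraction of the constraints.

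\subparagraph{Lines.}
A \emph{line} in a vector space over $\F_q$ is a set $\{x+\lambda y:\lambda\in\F_q\}$ with $y\ne0$. Two distinct points lie on exactly one line. Therefore a set $A$ contains at most $|A|^2/(q(q-1))$ lines, and the number of lines in $\F_q^d$ is
\[\Lambda_{q,d}=\frac{q^d(q^d-1)}{q(q-1)}.\]
We need the well-known fact that a random line is a good sample.

\begin{lemma}\label{lem:sample}
Let $F\colon\F_q^d\to\mathbb{R}$ have mean $\mu$ and variance $\sigma^2$. Let $a(\ell)$ be the average of $F$ on a line $\ell$. Then $\mathbb{E}\,(a(\ell)-\mu)^2\le\sigma^2/q$ for a uniformly random line $\ell$.
\end{lemma}
\begin{proof}
We may assume $\mu=0$. Expand $a(\ell)^2=q^{-2}\sum_{y,y'\in\ell}F(y)F(y')$. A random point of a random line is uniform, so the terms with $y=y'$ contribute $\sigma^2/q$ in expectation. A random pair of distinct points of a random line is a uniform pair of distinct points. Over the whole space we have $\sum_{y\ne y'}F(y)F(y')=-\sum_yF(y)^2\le0$, so the other terms contribute at most $0$.
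\end{proof}

\subparagraph{Projections.}
We use the Loomis--Whitney inequality in the form due to Shearer.

\begin{theorem}[\cite{CGFS}]\label{thm:shearer}
Let $A$ be a subset of a product of finitely many finite sets. Let $I_1,\dots,I_m$ be sets of coordinates such that each coordinate lies in at least $k$ of them, and let $A_i$ be the projection of $A$ to $I_i$. Then $|A|^k\le\prod_{i=1}^m|A_i|$.
\end{theorem}

\section{The reduction}

The reduction is guided by a sequence of subspaces, one for each vertex of the input graph.

\begin{definition}
Let $V$ be a finite vector space over $\F_q$ with $\dim V\ge kt$. A sequence $(W_u)_{u\in[n]}$ of subspaces of $V$ is a \emph{$(k,t)$-threshold family} if
\begin{enumerate}
\item $\dim W_u\le t$ for each $u\in[n]$, and
\item $\dim\sum_{u\in Y}W_u>kt$ for each $Y\subseteq[n]$ of size $k+1$.
\end{enumerate}
\end{definition}

Each set in our instance has three parts. The first part is geometric and accounts for almost all the cost. The second part charges a small fee for every vertex in use, which keeps the number of such vertices bounded; weights serve a similar purpose in~\cite{LRSW}. The third part is a single element that makes the sets distinct.

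\begin{definition}\label{def:instance}
Let $G$ be a graph on $[n]$, let $k\ge2$ and $r\ge1$ be integers, and let $\mathcal W=(W_u)_{u\in[n]}$ be a $(k,t)$-threshold family in a space $V$ over $\F_q$. Put
\[d=kt,\qquad \Lambda=\Lambda_{q,d},\qquad k'=\binom k2\Lambda,\qquad \rho=rkk'.\]
The universe is the disjoint union of $V\times[\rho]$, a block $B_u$ of size $k'q^d$ for each vertex $u$, and an element $z_{e,\ell}$ for each edge $e$ of $G$ and each line $\ell\subseteq V$. For each edge $e=uv$ and each line $\ell\subseteq V$, the family $\fam(G,k,r,\mathcal W)$ contains the set
\[S_{e,\ell}=\Big(\big((\ell+W_u)\cup(\ell+W_v)\big)\times[\rho]\Big)\ \cup\ B_u\cup B_v\ \cup\ \{z_{e,\ell}\}.\]
\end{definition}

Note that $k$ blocks have total size $\rho q^d/r$. Suppose that $C$ is a $k$-clique in $G$. The subspaces $W_u$ for $u\in C$ lie in a common subspace $U$ of dimension exactly $d$. Take the sets $S_{e,\ell}$ for all the edges $e$ within $C$ and all the lines $\ell\subseteq U$. There are $k'$ of them. Their union lies in $U\times[\rho]$, together with $k$ blocks and $k'\le\rho q^d/r$ single elements.

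\begin{observation}\label{obs:yes}
If $G$ has a $k$-clique, then some $k'$ sets of $\fam(G,k,r,\mathcal W)$ have a union of size at most $(1+2/r)\rho q^d$.
\end{observation}

For graphs without a $k$-clique we need two geometric lemmas. The first one is the source of the factor two.

\begin{lemma}\label{lem:lines}
Let $d\ge1$, $0<\delta\le1$, and $q>2/\delta$. Let $\Omega$ be a set of at most $(2-\delta)q^d$ points in a finite vector space $V$ over $\F_q$. Then $\Omega$ contains at most $\big(1+\frac{160}{\delta^2q}\big)\Lambda_{q,d}$ lines.
\end{lemma}
\begin{proof}
Write $\Lambda=\Lambda_{q,d}$. A uniformly random linear map $V\to\F_q^d$ identifies two given distinct points with probability $q^{-d}$. So we can fix a linear map $\pi$ that identifies at most $|\Omega|^2q^{-d}\le4q^d$ ordered pairs of distinct points of $\Omega$. Let $F(y)=|\Omega\cap\pi^{-1}(y)|$. The mean of $F$ is $\mu\le2-\delta$. Since $\sum_yF(y)^2\le|\Omega|+4q^d\le6q^d$, its variance is at most $6$.

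The map $\pi$ sends each line either to a point or bijectively onto a line. Each line in $\Omega$ of the first kind accounts for $q(q-1)$ identified pairs of its own. The number of these lines is therefore at most
\[\frac{4q^d}{q(q-1)}=\frac{4\Lambda}{q^d-1}\le\frac{8\Lambda}{q}.\]

Now fix a line $\ell\subseteq\F_q^d$ and let $N(\ell)$ count the lines in $\Omega$ mapped onto $\ell$. Let $a=a(\ell)$ be the average of $F$ on $\ell$. Choose the two points of $\ell$ where $F$ is smallest, with values $F_1\le F_2$. A line mapped onto $\ell$ is determined by its points above these two, so $N(\ell)\le F_1F_2$. We claim that
\begin{equation}\label{eq:lifts}
N(\ell)\le1+25(a-\mu)^2/\delta^2.
\end{equation}
This is clear when $F_1F_2\le1$. Otherwise $F_1\ge1$ and $F_2\ge2$, because the values are integers. Then $a\ge2-1/q>2-\delta/2$, so $a-\mu>\delta/2$. Consequently $a\le(a-\mu)+2\le5(a-\mu)/\delta$. As $F_1F_2\le\big(\frac{F_1+F_2}2\big)^2\le a^2$, inequality~\eqref{eq:lifts} follows.

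By \Cref{lem:sample}, the sum of~\eqref{eq:lifts} over all $\ell$ is at most $\big(1+\frac{150}{\delta^2q}\big)\Lambda$. Adding the lines of the first kind gives the lemma.
\end{proof}

The second lemma says that few points of $\Omega$ can serve $k+1$ vertices at once.

\begin{lemma}\label{lem:rare}
Let $W_1,\dots,W_{k+1}$ be subspaces of a finite vector space $V$ over $\F_q$ whose sum has dimension greater than $d\ge1$. Let $\Omega\subseteq V$ satisfy $|\Omega|\le2q^d$. Then the set
\[A=\{x\in V: x+W_i\subseteq\Omega\text{ for all }i\in[k+1]\}\]
contains at most $32q^{-2/k}\Lambda_{q,d}$ lines.
\end{lemma}
\begin{proof}
Extract a basis of $W_1+\dots+W_{k+1}$ from $W_1\cup\dots\cup W_{k+1}$ and extend it to a basis of $V$. This gives a decomposition $V=U_0\oplus U_1\oplus\dots\oplus U_{k+1}$ with $U_i\subseteq W_i$ for $i\ge1$ and $\prod_{i\ge1}|U_i|\ge q^{d+1}$.

For $i\in[k+1]$, let $A_i$ be the projection of $A$ that forgets the summand $U_i$. Its elements correspond to the cosets of $U_i$ that meet $A$. All these cosets lie in $\Omega$, so $|A_i|\le|\Omega|/|U_i|$. Each summand is kept by at least $k$ of the projections. By \Cref{thm:shearer},
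\[|A|^k\le\frac{(2q^d)^{k+1}}{q^{d+1}}=2^{k+1}q^{dk-1},\]
so $|A|\le4q^{d-1/k}$. The number of lines in $A$ is at most $16q^{2d-2/k}/(q(q-1))$. It remains to use $q^{2d}\le2q^d(q^d-1)$.
\end{proof}

\begin{lemma}\label{lem:no}
In the setting of \Cref{def:instance}, let $h=2rk$ and assume $q>(64h^{k+3})^k$. If $G$ has no $k$-clique, then every $k'$ sets of $\fam(G,k,r,\mathcal W)$ have a union of size greater than $(2-1/r)\rho q^d$.
\end{lemma}
\begin{proof}
Suppose that we have chosen $k'$ sets whose union has size at most $(2-1/r)\rho q^d$. Let $\Omega\times[\rho]$ be the part of the union in $V\times[\rho]$, and let $X$ be the set of vertices whose blocks lie in the union. Then
\[|\Omega|\le(2-1/r)q^d\qquad\text{and}\qquad|X|\le\frac{2\rho q^d}{k'q^d}=h.\]

For a line $\ell\subseteq V$, let $E_\ell$ be the set of edges $e$ for which $S_{e,\ell}$ was chosen. Thus $k'=\sum_\ell|E_\ell|$. If $u$ is an endpoint of an edge in $E_\ell$, then $u\in X$ and $\ell\subseteq\ell+W_u\subseteq\Omega$. In particular, $|E_\ell|\le h^2$, and $E_\ell$ is empty unless $\ell\subseteq\Omega$.

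Call $\ell$ \emph{rich} if $|E_\ell|\ge\binom k2$. Since $G$ has no $k$-clique, the edges of a rich line have at least $k+1$ endpoints in total. So for each rich line $\ell$ there is a set $Y\subseteq X$ of size $k+1$ such that $\ell+W_u\subseteq\Omega$ for all $u\in Y$. The subspaces indexed by $Y$ have a sum of dimension greater than $d$. By \Cref{lem:rare}, a fixed $Y$ accounts for at most $32q^{-2/k}\Lambda$ lines. Hence there are at most $32h^{k+1}q^{-2/k}\Lambda$ rich lines.

We bound the number of the other lines in $\Omega$ by \Cref{lem:lines} with $\delta=1/r$. This gives
\begin{align*}
k'&\le\left(\binom k2-1\right)\left(1+\frac{160r^2}q\right)\Lambda+h^2\cdot32h^{k+1}q^{-2/k}\Lambda\\
&\le\left(\binom k2-1+\frac{20h^2}q+32h^{k+3}q^{-2/k}\right)\Lambda.
\end{align*}
By the assumption on $q$, each of the last two terms in the bracket is less than $1/2$. Therefore $k'<\binom k2\Lambda$, a contradiction.
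\end{proof}

The remaining ingredient is a threshold family in a small space.

\begin{restatable}{theorem}{thmFamily}\label{thm:family}
Let $k\ge2$, $L=(4k+2)(k+1)$, and $t=(k+1)^3L$. For every prime $q>Lt$ and every $n\ge1$, there is a $(k,t)$-threshold family $(W_u)_{u\in[n]}$ in a space $V$ over $\F_q$ with $|V|\le q^{Lt}\cdot n$. It can be constructed in time polynomial in $|V|$.
\end{restatable}

We prove it in \Cref{sec:family}. First we use it to complete the reduction.

\thmMain*
\begin{proof}
We may assume $\varepsilon<1$. Let $(G,k)$ be an instance of \textsc{Clique} with $n$ vertices and $k\ge2$. Set $r=\lceil5/\varepsilon\rceil$ and $h=2rk$, and take $L,t$ from \Cref{thm:family}. Let $q$ be the smallest prime exceeding both $Lt$ and $(64h^{k+3})^k$. Construct the threshold family $\mathcal W$ and output $\fam(G,k,r,\mathcal W)$, the number $k'$, and the integer $s=(1+2/r)\rho q^d$.

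The numbers $q$, $k'$, $s$, and the sizes of all the sets are bounded by computable functions of $k$ and $r$. There are at most $n^2|V|^2\le q^{2Lt}n^4$ sets. Thus this is an FPT-reduction for the parameter $k'+s$.

If $G$ has a $k$-clique, then \Cref{obs:yes} gives case~(1). If not, then \Cref{lem:no} gives case~(2), because
\[(2-\varepsilon)s\le(2-5/r)(1+2/r)\rho q^d\le(2-1/r)\rho q^d.\qedhere\]
\end{proof}

\section{Constructing the subspaces}\label{sec:family}

In this section we prove \Cref{thm:family}.

\subparagraph{Outline.}
We give each vertex $t$ short fingerprints, namely the symbols of a Reed--Solomon codeword, as is common in parameterized gap reductions~\cite{KLM19,KN}. Any $k+1$ vertices have distinct fingerprints at almost all of the $t$ positions. The $j$-th fingerprint is encoded as a vector in a subspace $\widehat H_j$ of $V$, so that $k+1$ distinct fingerprints give independent vectors. The space $W_u$ is spanned by the $t$ vectors of $u$.

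If the subspaces $\widehat H_j$ formed a direct sum, then $k+1$ vertices would span almost $(k+1)t$ dimensions, but $V$ would be too large. We let these subspaces overlap, while making sure that they look almost independent to every subspace of small dimension. Such a collection is called a \emph{subspace design}~\cite{GX}. We start from a design whose size depends only on $k$ and $q$, and then enlarge it by taking a Cartesian power.

The first lemma is a case of the multiplicity-code construction of Guruswami and Kopparty~\cite{GK}. We include their Wronskian argument for completeness.

\begin{lemma}[\cite{GK}]\label{lem:design}
Let $t\le m$ and $2m<M<q$, where $q$ is prime. Let $P$ be the space of polynomials in $\F_q[X]$ of degree less than $M$. For $j\in[t]$, let $H_j\subseteq P$ be the $m$-dimensional subspace of multiples of $(X-j)^{M-m}$. Then every subspace $W\subseteq P$ of dimension at most $m$ satisfies
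\[\sum_{j=1}^t\dim(W\cap H_j)\le\frac M{M-2m}\cdot\dim W.\]
\end{lemma}
\begin{proof}
Let $w=\dim W\ge1$. For a basis $p_1,\dots,p_w$ of $W$, let $\Delta$ be the determinant of the matrix of derivatives $p_i^{(l)}$, where $i\in[w]$ and $0\le l<w$. Its degree is at most $wM$. A change of basis multiplies $\Delta$ by a nonzero constant.

Take a basis of monic polynomials with degrees $e_1<\dots<e_w$. The coefficient of $X^{\sum_ie_i-\binom w2}$ in $\Delta$ is the determinant of the falling factorials $e_i(e_i-1)\cdots(e_i-l+1)$. This equals the Vandermonde product $\prod_{i<i'}(e_{i'}-e_i)$, which is nonzero in $\F_q$ because $e_w<q$. Hence $\Delta\ne0$.

Now fix $j$ and take a basis in which $d_j=\dim(W\cap H_j)$ polynomials belong to $H_j$. Their derivatives of order less than $w\le m$ are divisible by $(X-j)^{M-2m}$. So $\Delta$ has a root of multiplicity at least $d_j(M-2m)$ at $j$. The points $1,\dots,t$ are distinct in $\F_q$, and therefore $\sum_jd_j(M-2m)\le wM$.
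\end{proof}

\begin{lemma}\label{lem:power}
In the setting of \Cref{lem:design}, let $b\ge1$, $V=P^b$, and $\widehat H_j=H_j^b$. Then every subspace $W\subseteq V$ of dimension at most $m$ satisfies
\[\sum_{j=1}^t\dim(W\cap\widehat H_j)\le\frac M{M-2m}\cdot\dim W.\]
\end{lemma}
\begin{proof}
For a subspace $U\subseteq P^b$ and $i\in[b]$, consider the vectors of $U$ whose first $i-1$ components vanish. Let $U_{(i)}\subseteq P$ be the space of their $i$-th components. Then $\dim U=\sum_i\dim U_{(i)}$. Moreover, $(W\cap\widehat H_j)_{(i)}\subseteq W_{(i)}\cap H_j$. Apply \Cref{lem:design} to each $W_{(i)}$ and sum over $i$.
\end{proof}

\thmFamily*
\begin{proof}
Put $m=(k+1)t$ and $M=(4k+2)m=Lt$. Then $M/(M-2m)=1+\frac1{2k}$. Let $b$ be the least positive integer with $q^{Mb}\ge n$, and take $V$ and $\widehat H_1,\dots,\widehat H_t$ from \Cref{lem:power}. We have $|V|=q^{Mb}\le q^{Lt}n$ and $\dim V\ge kt$.

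Let $\K$ be the field with $q^{tb}$ elements. The spaces $\K^{k+1}$ and $\widehat H_j$ both have dimension $mb$ over $\F_q$, so we can fix $\F_q$-linear isomorphisms $\iota_j\colon\K^{k+1}\to\widehat H_j$. Since $|\K|^L=|V|\ge n$, we can assign to the indices $u\in[n]$ distinct polynomials $g_u$ over $\K$ of degree less than $L$. Viewing $[t]$ as a subset of $\F_q\subseteq\K$, define
\[w_{u,j}=\iota_j\big(1,\,g_u(j),\,g_u(j)^2,\,\dots,\,g_u(j)^k\big),\qquad W_u=\mathrm{span}_{\F_q}\{w_{u,1},\dots,w_{u,t}\}.\]
Clearly $\dim W_u\le t$. All these objects, including $\K$, can be computed in time polynomial in $|V|$.

Let $Y\subseteq[n]$ have size $k+1$, and let $W=\sum_{u\in Y}W_u$. Call $j\in[t]$ \emph{good} if the values $g_u(j)$ for $u\in Y$ are distinct. Two distinct polynomials of degree less than $L$ agree at fewer than $L$ points. So at least $t-\binom{k+1}2L$ positions are good. For a good $j$, the vectors $(1,g_u(j),\dots,g_u(j)^k)$ with $u\in Y$ form a Vandermonde matrix. They are independent over $\K$, and so also over $\F_q$. Thus $\dim(W\cap\widehat H_j)\ge k+1$, and
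\[\sum_{j=1}^t\dim(W\cap\widehat H_j)\ge(k+1)t-\frac{k(k+1)^2L}2>\Big(k+\frac12\Big)t.\]
On the other hand, $\dim W\le(k+1)t=m$. By \Cref{lem:power}, the sum on the left is at most $(1+\frac1{2k})\dim W$. It follows that $\dim W>kt$.
\end{proof}

\section{The limit at factor two}

We turn to \Cref{thm:limit}. Throughout this section we assume that PIH is false. We fix an FPT algorithm $\mathcal A$ for 2-CSP that accepts all satisfiable instances, and accepts only instances in which some assignment violates less than a $\frac1{300}$-fraction of the constraints. Call a collection of sets \emph{small} if its union has at most $s$ elements.

\subparagraph{Outline.}
With $\mathcal A$ we can certify that a subfamily contains nine tenths of a solution. If we can certify two disjoint partial solutions with $k$ sets between them, then their union has size at most $2s$ and we are done. Otherwise every certified partial solution overlaps the optimal one heavily. This lets us find a member of the optimal solution in a short list, and we branch on that list.

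The certification uses a Hadamard code with vector entries, as in~\cite{Lin21,GLRSW}. We need the linearity test of Blum, Luby, and Rubinfeld.

\begin{theorem}[\cite{BLR}]\label{thm:blr}
Let $x\colon\F_2^s\to\F_2^e$ satisfy $x(a)+x(b)\ne x(a+b)$ for at most a $\gamma$-fraction of the pairs $(a,b)$, where $\gamma<1/6$. Then $x$ differs from some linear map on at most a $2\gamma$-fraction of the points.
\end{theorem}

\begin{lemma}\label{lem:test}
There is a test, running in FPT time with parameter $p+s$, that takes set families $\fam_1,\dots,\fam_p$ and has the following properties.
\begin{enumerate}
\item If some choice of one set from each family is small, then the test accepts.
\item If the test accepts, then there is a small collection of at least $0.9p$ sets taken from distinct families.
\end{enumerate}
\end{lemma}
\begin{proof}
Identify the universe with a subset of $\F_2^e$, for the least possible $e$. We try all \emph{patterns} $I_1,\dots,I_p\subseteq[s]$ such that each $\fam_i$ has a set of size $|I_i|$. For each pattern we build a system of constraints. It has a variable $x_a\in\F_2^e$ for every $a\in\F_2^s$. For every $i\in[p]$ it has a variable $y_i$, which ranges over the bijections from $I_i$ onto members of $\fam_i$. Let $b|_I$ denote the vector $b$ with its entries outside $I$ set to zero. For every triple $(i,a,b)\in[p]\times\F_2^s\times\F_2^s$ we add two constraints:
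\[x_a+x_b=x_{a+b}\qquad\text{and}\qquad x_a+x_{a+b|_{I_i}}=\sum_{j\in I_i}b_j\,y_i(j).\]

To obtain a 2-CSP, replace each constraint by a new variable ranging over its satisfying assignments, and require it to agree with each of the at most three variables involved. The number of variables depends only on $p$ and $s$. The test accepts if $\mathcal A$ accepts the 2-CSP of some pattern.

Suppose that $S_1\in\fam_1,\dots,S_p\in\fam_p$ is a small collection. List its union as $\xi_1,\dots,\xi_{s'}$, where $s'\le s$. Put $I_i=\{j:\xi_j\in S_i\}$, $y_i(j)=\xi_j$, and $x_a=\sum_{j\le s'}a_j\xi_j$. All the constraints are satisfied, which proves~(1).

Now suppose that the test accepts. Then, for some pattern, an assignment violates less than a $0.01$-fraction of the original constraints, and so less than a $0.02$-fraction of each kind. By \Cref{thm:blr}, there are $\xi_1,\dots,\xi_s\in\F_2^e$ such that $x_a=\sum_ja_j\xi_j$ for all but a $0.04$-fraction of the vectors $a$. Call $i$ \emph{bad} if $y_i(j)\ne\xi_j$ for some $j\in I_i$. For a bad $i$, at least half of the vectors $b$ satisfy $\sum_{j\in I_i}b_jy_i(j)\ne\sum_{j\in I_i}b_j\xi_j$. For random $a$ and $b$, both $a$ and $a+b|_{I_i}$ are uniform. So the constraint of the second kind for $(i,a,b)$ fails with probability at least $0.5-0.08>0.4$. Hence at most $0.05p$ indices are bad. For every other index, the image of $y_i$ is a member of $\fam_i$ contained in $\{\xi_1,\dots,\xi_s\}$. This proves~(2).
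\end{proof}

\thmLimit*
\begin{proof}
We describe a recursive algorithm. It accepts when $k=0$ and rejects when $|\fam|<k$. Otherwise let $R=100k^2$. Take a family $\mathcal H$ of functions $\fam\to[R]$, of size polynomial in $|\fam|$ and $R$, under which any two members of $\fam$ collide with probability at most $1/R$~\cite{CW}. For any fixed collection of at most $2k$ members, all but a $\frac1{50}$-fraction of the functions are injective on it. Say that $B\subseteq[R]$ \emph{passes for} $\varphi\in\mathcal H$ if the test of \Cref{lem:test} accepts the families $\varphi^{-1}(i)$ for $i\in B$. The algorithm has two steps.
\begin{enumerate}
\item Accept if there are $\varphi\in\mathcal H$ and disjoint sets $B,B'\subseteq[R]$, of sizes $k$ and $\lceil k/5\rceil$, that both pass for $\varphi$.
\item For each $\varphi$, let $B_\varphi$ be a set of size $k$ that passes for $\varphi$, or the empty set if there is none. Let $\mathcal G$ consist of those $S\in\fam$ for which $\varphi(S)\in B_\varphi$ holds for at least two thirds of the functions $\varphi$. For each $S\in\mathcal G$ with $|S|\le s$, recurse on the family of the differences $T\setminus S$, where $T$ ranges over the other members of $\fam$, with parameters $k-1$ and $s-|S|$. Accept if some call accepts.
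\end{enumerate}

We first bound the running time. Suppose that $\mathcal G$ has $2k$ distinct members. If $\varphi$ is injective on them, then it maps at most $k$ of them into $B_\varphi$. So the average number mapped into $B_\varphi$ is at most $k+2k/50$. By the definition of $\mathcal G$ it is at least $4k/3$, a contradiction. Thus $|\mathcal G|<2k$, and the recursion tree has size bounded in terms of $k$.

Next we show, by induction on $k$, that acceptance implies the existence of $k$ sets with a union of size at most $2s$. In step~1, \Cref{lem:test}(2) gives two disjoint small collections with at least $0.9k+0.18k\ge k$ members in total. In step~2, we add $S$ to the $k-1$ sets provided by the inductive hypothesis. The union has size at most $|S|+2(s-|S|)\le2s$.

Finally, suppose that $\mathcal O$ is a small collection of $k$ sets and that step~1 does not accept. Then no small collection disjoint from $\mathcal O$ has $\lceil k/5\rceil$ members. Indeed, some $\varphi$ would be injective on the two collections together, and their images would both pass by \Cref{lem:test}(1).

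Consider a function $\varphi$ that is injective on $\mathcal O$. The set $\varphi(\mathcal O)$ passes, so $|B_\varphi|=k$. By \Cref{lem:test}(2), some small collection of at least $0.9k$ sets is mapped into $B_\varphi$. Fewer than $k/5$ of these sets lie outside $\mathcal O$, so at least $0.7k$ members of $\mathcal O$ are mapped into $B_\varphi$. Averaged over all of $\mathcal H$, the number of such members is at least $0.98\cdot0.7k>2k/3$. Hence some $S\in\mathcal O$ belongs to $\mathcal G$. The other $k-1$ members of $\mathcal O$ cover at most $s-|S|$ elements outside $S$, so the call for $S$ accepts by induction.
\end{proof}

\section{Conclusion}

Unless FPT$=$W[1], no FPT algorithm approximates \mku{} within a constant factor below two. When the size of the union is also a parameter, going any further is at least as hard as deriving PIH from FPT$\ne$W[1]. The proof of \Cref{thm:limit} needs the sets to be small, and we do not know whether the same barrier exists for the parameter $k$ alone.

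Our reduction produces sets whose size grows with $k$, so it says nothing about \textsc{Smallest $k$-Edge Subgraph}. It also increases the parameter a great deal. It would be interesting to know whether a $(2-\varepsilon)$-approximation can be computed in time $f(k)\cdot n^{o(k)}$.

\begin{thebibliography}{99}

\bibitem{BLR} M.~Blum, M.~Luby, and R.~Rubinfeld. Self-testing/correcting with applications to numerical problems. \emph{J. Comput. Syst. Sci.}, 47(3), 1993.

\bibitem{BKN} B.~Bukh, Karthik~C.~S., and B.~Narayanan. Applications of random algebraic constructions to hardness of approximation. In \emph{FOCS}, 2021.

\bibitem{CW} J.~L. Carter and M.~N. Wegman. Universal classes of hash functions. \emph{J. Comput. Syst. Sci.}, 18(2), 1979.

\bibitem{CCK} P.~Chalermsook, M.~Cygan, G.~Kortsarz, B.~Laekhanukit, P.~Manurangsi, D.~Nanongkai, and L.~Trevisan. From Gap-Exponential Time Hypothesis to fixed parameter tractable inapproximability: Clique, dominating set, and more. \emph{SIAM J. Comput.}, 49(4), 2020.

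\bibitem{ChenLin} Y.~Chen and B.~Lin. The constant inapproximability of the parameterized dominating set problem. \emph{SIAM J. Comput.}, 48(2), 2019.

\bibitem{CDKKR} E.~Chlamt\'a\v{c}, M.~Dinitz, C.~Konrad, G.~Kortsarz, and G.~Rabanca. The densest $k$-subhypergraph problem. \emph{SIAM J. Discrete Math.}, 32(2), 2018.

\bibitem{CDM} E.~Chlamt\'a\v{c}, M.~Dinitz, and Y.~Makarychev. Minimizing the union: Tight approximations for small set bipartite vertex expansion. In \emph{SODA}, 2017.

\bibitem{CGFS} F.~R.~K. Chung, R.~L. Graham, P.~Frankl, and J.~B. Shearer. Some intersection theorems for ordered sets and graphs. \emph{J. Comb. Theory, Ser. A}, 43(1), 1986.

\bibitem{book} M.~Cygan, F.~V. Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{survey} A.~E. Feldmann, Karthik~C.~S., E.~Lee, and P.~Manurangsi. A survey on approximation in parameterized complexity: Hardness and algorithms. \emph{Algorithms}, 13(6), 2020.

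\bibitem{GK} V.~Guruswami and S.~Kopparty. Explicit subspace designs. \emph{Combinatorica}, 36(2), 2016.

\bibitem{GLRSW} V.~Guruswami, B.~Lin, X.~Ren, Y.~Sun, and K.~Wu. Parameterized Inapproximability Hypothesis under Exponential Time Hypothesis. In \emph{STOC}, 2024.

\bibitem{GRS} V.~Guruswami, X.~Ren, and S.~Sandeep. Baby PIH: Parameterized inapproximability of Min CSP. In \emph{CCC}, 2024.

\bibitem{GX} V.~Guruswami and C.~Xing. List decoding Reed--Solomon, algebraic-geometric, and Gabidulin subcodes up to the Singleton bound. In \emph{STOC}, 2013.

\bibitem{KLM19} Karthik~C.~S., B.~Laekhanukit, and P.~Manurangsi. On the parameterized complexity of approximating dominating set. \emph{J. ACM}, 66(5), 2019.

\bibitem{KLM24} Karthik~C.~S., E.~Lee, and P.~Manurangsi. On equivalence of parameterized inapproximability of $k$-Median, $k$-Max-Coverage, and 2-CSP. In \emph{IPEC}, 2024.

\bibitem{KN} Karthik~C.~S. and I.~Livni Navon. On hardness of approximation of parameterized set cover and label cover: Threshold graphs from error correcting codes. In \emph{SOSA}, 2021.

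\bibitem{Lin18} B.~Lin. The parameterized complexity of the $k$-Biclique problem. \emph{J. ACM}, 65(5), 2018.

\bibitem{Lin21} B.~Lin. Constant approximating $k$-Clique is W[1]-hard. In \emph{STOC}, 2021.

\bibitem{LRSW} B.~Lin, X.~Ren, Y.~Sun, and X.~Wang. Constant approximating parameterized $k$-SetCover is W[2]-hard. In \emph{SODA}, 2023.

\bibitem{LCLLZ} Y.~Liu, Y.~Chen, S.~Li, B.~Lin, and X.~Zheng. On Average Baby PIH and its applications. In \emph{STACS}, 2025.

\bibitem{LRSZ} D.~Lokshtanov, M.~S. Ramanujan, S.~Saurabh, and M.~Zehavi. Parameterized complexity and approximability of directed odd cycle transversal. In \emph{SODA}, 2020.

\bibitem{MRS} P.~Manurangsi, A.~Rubinstein, and T.~Schramm. The Strongish Planted Clique Hypothesis and its consequences. In \emph{ITCS}, 2021.

\end{thebibliography}

\end{document}
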